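\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
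\newtheorem{conj}[prop]{Conjecture}

\title[Vector bundles on wildly ramified stacky curves]{The Siegel formula for vector bundles on wildly ramified stacky curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a stacky curve over a finite field of characteristic $p$, whose stabilizers may have order divisible by $p$. When the stabilizers are cyclic, we prove a closed formula for the mass of the vector bundles on $\cC$ of any rank and degree. It involves only the zeta function of the coarse curve and the Swan conductors of the characters of the stabilizers. For arbitrary stabilizers we reduce the count of semistable bundles to finitely many local terms, which we evaluate for cyclic stabilizers in rank two.
\end{abstract}
\maketitle

\section{Introduction}

Let $k=\FF_q$ be a finite field of characteristic $p$. Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $k$, with function field $F$, class number $h$ and zeta function $Z(C,t)$. The mass of a family of bundles is the sum of $1/|\Aut E|$ over its isomorphism classes. By the Siegel formula, the vector bundles on $C$ of rank $n$ and any given degree have mass
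$$ \beta_C(n)=\frac{h}{q-1}\,q^{(n^2-1)(g-1)}\prod_{i=2}^{n}Z(C,q^{-i}). $$
Harder and Narasimhan \cite{HN} and Desale and Ramanan \cite{DR} deduced from it a recursion for the mass of the semistable bundles, which was solved in \cite{LR, Zagier}.

One would like to have the same information for bundles which are equivariant under a finite group acting on a curve, that is, for bundles on a stacky curve $\cC$. If $\cC$ is tame, these are parabolic bundles on the coarse curve (cf. \cite{Biswas}), and the problem was solved by Nitsure \cite{Nitsure} and Holla \cite{Holla}. Each stacky point then multiplies the mass by the number of points of a flag variety.

Wild stacky curves and their bundles have been studied in \cite{Kobin, KP}, but we do not know of a mass formula for them in the literature, even for a single stabilizer of order $p$. The tame argument breaks down in two places. An equivariant bundle need not be a sum of line bundles near a wild point, so flags no longer describe the local structure. Moreover, $\dim\mathrm{Hom}-\dim\mathrm{Ext}^1$ is no longer additive in exact sequences.

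\bigskip

In this paper we prove the Siegel formula for cyclic stabilizers of any order. We describe $\cC$ by a finite set $S\subset C(k)$ and, for each $x\in S$, a totally ramified Galois extension $L_x/F_x$ of degree $e_x$. See Section 2.1. Degrees of bundles on $\cC$ lie in $\frac1N\ZZ$, where $N$ is the least common multiple of the $e_x$. Let $\beta(n,d)$ be the mass of the bundles of rank $n$ and degree $d$, and let $\beta^{ss}(n,d)$ be the mass of the semistable ones.

Let $L/K$ be a totally ramified cyclic extension of local fields with residue field $k$, group $G$ and degree $e$. Let $c$ be the valuation in $L$ of its different. For $\chi$ in the character group $\widehat G$, let $\sw(\chi)$ be the Swan conductor. For $r\mid e$, let $\widehat G[r]$ be the subgroup of order $r$. Put $\Phi_n(q)=\prod_{i=1}^n(q^i-1)$. If $r\mid n$, define
\begin{equation}\label{eq:P}
P_{n,r}(L/K)=(-1)^{c(n-n/r)}\sum_{(n_\chi)}
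q^{\frac12\sum_{\chi,\chi'}n_\chi n_{\chi'}\sw(\chi/\chi')}\,
\frac{\Phi_n(q)}{\prod_{\chi\in\widehat G/\widehat G[r]}\Phi_{n_\chi}(q^r)}.
\end{equation}
The sum is over the families $(n_\chi)_{\chi\in\widehat G}$ of nonnegative integers which have sum $n$ and are constant on the cosets of $\widehat G[r]$. If $r\nmid n$, put $P_{n,r}(L/K)=0$.

\begin{theo}\label{main}
Suppose that every $L_x/F_x$ is cyclic. For all $n\geq1$ and $d\in\frac1N\ZZ$,
$$ \beta(n,d)=\frac{\beta_C(n)}{N}\sum_{j=0}^{N-1}\exp(2\pi i jd)\prod_{x\in S}P_{n,\;e_x/\gcd(j,e_x)}(L_x/F_x). $$
\end{theo}

For example, suppose that there is one stacky point, of order $p$ and ramification break $m$, and that $p\nmid n$. Then
$$ \beta(n,d)=\frac{\beta_C(n)}{p}\sum_{n_1+\cdots+n_p=n}q^{m\sum_{i<j}n_in_j}\,\frac{\Phi_n(q)}{\Phi_{n_1}(q)\cdots\Phi_{n_p}(q)}. $$

Theorem \ref{main} rests on a local statement. Let $\cS_n$ be the set of $G$-stable $\cO_L$-lattices in $L^n$. For $\Lambda=y\cO_L^n$ with $y\in\GL_n(L)$, put $v(\Lambda)=v_L(\det y)$. For a complex number $\zeta$ with $\zeta^e=1$, put
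\begin{equation}\label{eq:mu}
\mu(n,\zeta)=\sum_{\Lambda\in\GL_n(K)\backslash\cS_n}\frac{\zeta^{v(\Lambda)}}{\vol\Stab_{\GL_n(K)}(\Lambda)}.
\end{equation}

\begin{theo}\label{local}
Let $L/K$ be a totally ramified cyclic extension of nonarchimedean local fields of any characteristic. If $\zeta$ has order $r$, then $\mu(n,\zeta)=P_{n,r}(L/K)$.
\end{theo}

The Galois stable lattices which are not sums of lattices of rank one are the extra fixed points of a wild Galois group on the Bruhat--Tits building (cf. \cite[2.6]{Tits}). Theorem \ref{local} counts them without classifying them.

\bigskip

For arbitrary stabilizers, Theorem \ref{semistable} expresses $\beta^{ss}(n,d)$ as a finite sum of terms built from $Z(C,t)$ and local factors. In rank two, with cyclic stabilizers, all of these factors are explicit. Here is the simplest wild case. We write $C_j$ for the $j$-th symmetric power of $C$.

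\begin{theo}\label{order2}
Let $p=2$, and let $\cC$ have one stacky point, of order $2$ and ramification break $2\gamma+1$. The number of stable bundles on $\cC$ of rank $2$ and degree $1/2$ is
$$ h\,(q^{2\gamma+1}+1)\Big(\sum_{j=0}^{g-1}|C_j(k)|\,q^j+\sum_{j=0}^{g-2}|C_j(k)|\,q^{3g-3-2j}\Big)+h^2q^g\,|\Gr(2,\gamma+1)(k)|. $$
\end{theo}

We now describe the idea of the proof of Theorem \ref{local}. The sum \eqref{eq:mu} depends only on a finite quotient of $\cO_L$ with its Galois action, so Deligne's theory of close fields \cite{Deligne} moves the problem to characteristic zero. There the sum is a twisted orbital integral at the identity. This relation between Galois cocycles and twisted orbital integrals is familiar from the study of Lefschetz numbers of arithmetic groups (cf. \cite{BL}). By the cyclic base change of Arthur and Clozel \cite{AC}, the integral is, up to sign, the Plancherel volume of the set of tempered representations of $\GL_n(K)$ whose base change is a fixed twist of an unramified representation. The Swan conductors enter through the adjoint $\gamma$-factor in the Plancherel density.

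We do not obtain closed expressions for the local factors of noncyclic stabilizers, and we show that \eqref{eq:P} fails for the Klein four group. In rank at least three, the local factors of proper parabolic subgroups in Theorem \ref{semistable} are left as finite sums.

\bigskip

The paper is arranged in the following way. Section 2 collects the definitions and the results which we quote. Section 3 proves Theorem \ref{local}. Section 4 proves Theorem \ref{main} and the formula for semistable bundles. Section 5 treats rank two. Section 6 contains examples and a conjecture.

\bigskip

\noindent\textbf{Notation}. For a totally ramified extension $L/K$ we write $\pi_K$ and $\varpi$ for uniformizers of $K$ and $L$, and $\fm=\varpi\cO_L$. Valuations are normalized to have value group $\ZZ$. Haar measures on $\GL_n$ and its standard parabolic subgroups are left invariant and give volume $1$ to the integral points.

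\section{Preliminaries}

\subsection{Vector bundles on stacky curves}

We use the language of formal orbifolds (cf. \cite{KP}). A stacky curve $\cC$ with coarse curve $C$ is given by a finite set $S\subset C(k)$ and finite totally ramified Galois extensions $L_x/F_x$ for $x\in S$. We write $G_x$ for the Galois group and $e_x$ for its order. At the other closed points we put $L_x=F_x$.

\begin{defi}
A vector bundle on $\cC$ is a finite dimensional $F$-vector space $V$ together with a $G_x$-stable $\cO_{L_x}$-lattice $\Lambda_x\subset V\otimes_FL_x$ for every closed point $x$, such that a basis of $V$ spans $\Lambda_x$ for almost all $x$. Its degree is
$$ -\sum_x\deg(x)\,v(\Lambda_x)/e_x, $$
computed in any basis of $V$.
\end{defi}

Subbundles correspond to subspaces of $V$ with the induced lattices. Stability and semistability are defined by the slope $\deg/\rk$.

\begin{rema}
Let $Y\to C$ be a Galois cover of geometrically connected curves with group $\Gamma$, whose ramification points are rational. This last condition holds after a finite extension of $k$. By Galois descent, the $\Gamma$-equivariant bundles on $Y$ are the bundles on the stacky curve defined by the completions of $k(Y)$ at the ramification points. The degree on $Y$ is $|\Gamma|$ times the degree above.
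\end{rema}

\subsection{The Siegel formula on the coarse curve}

A flagged bundle of type $(\bn,\bd)$, where $\bn=(n_1,\dots,n_s)$ and $\bd=(d_1,\dots,d_s)$, is a bundle $E$ with subbundles $0=E_0\subset\cdots\subset E_s=E$ such that $E_i/E_{i-1}$ has rank $n_i>0$ and degree $d_i$. Put
$$ \langle\bd\rangle=\sum_{i<j}(n_jd_i-n_id_j),\qquad B(\bn)=q^{(g-1)\sum_{i<j}n_in_j}\prod_{i=1}^s\beta_C(n_i). $$

\begin{theo}\cite{DR, HN}\label{siegel}
For $\ba\in\ZZ^s$, the flagged bundles of type $(\bn,\ba)$ on $C$ have mass $B(\bn)q^{-\langle\ba\rangle}$.
\end{theo}

\subsection{Close local fields}

\begin{theo}\cite{Deligne}\label{close}
Let $L/K$ be a finite totally ramified Galois extension of local fields of characteristic $p$, and let $M\geq1$. There are a totally ramified Galois extension $L'/K'$ of $p$-adic fields, an isomorphism of the two Galois groups, and an equivariant ring isomorphism $\cO_L/\fm^M\cong\cO_{L'}/\fm'^M$.
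\end{theo}

\subsection{Cyclic base change}

Let $L/K$ be a cyclic extension of $p$-adic fields, and let $\sigma$ generate its Galois group. Fix an additive character $\psi$ of $K$ of conductor $\cO_K$. A tempered irreducible representation $\pi$ of $\GL_n(K)$ has a base change $\Pi$ to $\GL_n(L)$, which is tempered, irreducible and $\sigma$-invariant \cite[Chapter 1, Theorem 6.2]{AC}. The Langlands parameter of $\Pi$ is the restriction of that of $\pi$ \cite{Henniart}. We realize $\Pi$ in its Whittaker model for $\psi\circ\Tr_{L/K}$ and put $(I_\sigma W)(y)=W(\sigma^{-1}y)$.

\begin{theo}\cite[Chapter 1, \S\S3, 6]{AC}\label{bc}
For every $\phi\in C_c^\infty(\GL_n(L))$ there is $f\in C_c^\infty(\GL_n(K))$ with the following properties. \\
(1) For every tempered irreducible $\pi$ with base change $\Pi$,
$$ \tr\pi(f)=\tr(\Pi(\phi)I_\sigma). $$
(2) We have
$$ f(1)=\int_{\GL_n(K)\backslash\GL_n(L)}\phi(y^{-1}\sigma(y))\,dy. $$
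\end{theo}

Here $f$ is any function whose regular orbital integrals match the twisted orbital integrals of $\phi$. Property (1) is the Shintani character identity. Property (2) is the extension of the matching to singular semisimple classes, applied at the identity. See also \cite[\S7]{Clozel} for the latter.

\subsection{The Plancherel measure}

Let $K$ be $p$-adic. The Plancherel measure $\nu$ on the tempered dual of $\GL_n(K)$ satisfies $f(1)=\int\tr\pi(f)\,d\nu(\pi)$. Let $\rho_1,\dots,\rho_s$ be irreducible unitary representations of the Weil group $W_K$ whose dimensions add up to $n$. For $z\in(S^1)^s$ put $\varphi_z=\bigoplus_i\rho_i\otimes z_i^{v_K}$, and let $\pi_z$ be the tempered representation with parameter $\varphi_z$.

The following formula combines results of Shahidi \cite{Shahidi} and Hiraga, Ichino and Ikeda \cite{HII}.

\begin{theo}\cite[\S2.13]{BP}\label{plancherel}
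Let $D$ be the cardinality of a general fibre of $z\mapsto\pi_z$, and let $dz$ be the Haar probability measure on $(S^1)^s$. Then
$$ \nu(\{\pi_z\})=\frac1D\prod_{i=1}^n(1-q^{-i})\int_{(S^1)^s}\Big|\lim_{u\to0}\frac{\gamma(u,\varphi_z\otimes\varphi_z^\vee,\psi)}{(1-q^{-u})^s}\Big|\,dz. $$
\end{theo}

We will also use Macdonald's constant term identity \cite[Chapter VI, \S9]{Macdonald}. For $0<t<1$ it reads
\begin{equation}\label{eq:macdonald}
\frac1{m!}\int_{(S^1)^m}\prod_{i\neq j}\frac{1-w_i/w_j}{1-tw_i/w_j}\,dw=\prod_{i=1}^m\frac{1-t}{1-t^i}.
\end{equation}

\section{Galois stable lattices}

In this section $L/K$ is a totally ramified Galois extension with group $G$ and degree $e$. The group $G$ is arbitrary in Section 3.1 and cyclic afterwards.

\subsection{Reduction to a finite ring}

Call a lattice split if it has the form
$$ \Lambda_0=\bigoplus_{j=1}^n\varpi^{-a_j}\cO_Lb_j,\qquad 0\leq a_j<e, $$
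for a basis $b_1,\dots,b_n$ of $K^n$. Its type is $(m_0,\dots,m_{e-1})$, where $m_a$ is the number of $j$ with $a_j=a$. We write
$$ \varpi^{-1}\Lambda_0/\Lambda_0=V_0\oplus\cdots\oplus V_{e-1}, $$
where $V_a$ is spanned by the classes of the $\varpi^{-a_j-1}b_j$ with $a_j=a$. Let $T(m_0,\dots,m_{e-1})$ be the finite set of $G$-stable $\cO_L$-submodules of $\varpi^{-c}\Lambda_0/\Lambda_0$ which meet every $V_a$ trivially.

\begin{prop}\label{finite}
The group $\GL_n(K)$ has finitely many orbits on $\cS_n$, and
$$ \mu(n,\zeta)=\sum_{m_0+\cdots+m_{e-1}=n}\frac{\Phi_n(q)}{\prod_a\Phi_{m_a}(q)}\sum_{Q\in T(m_0,\dots,m_{e-1})}\zeta^{-\sum_aam_a-\mathrm{length}(Q)}. $$
\end{prop}
\begin{proof}
To $\Lambda\in\cS_n$ we attach the chain of $\cO_K$-lattices $M_i=K^n\cap\varpi^i\Lambda$, $i\in\ZZ$. It satisfies $M_{i+e}=\pi_KM_i$. Choose a basis $b_1,\dots,b_n$ of $M_0$ adapted to the flag which the chain induces in $M_0/\pi_KM_0$. Let $a_j$ be the largest $i$ with $b_j\in M_i$. Then
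$$ \Lambda^\flat:=\sum_i\varpi^{-i}\cO_LM_i=\bigoplus_j\varpi^{-a_j}\cO_Lb_j $$
is contained in $\Lambda$, and it is the only split lattice with the same chain. The map $\Lambda\mapsto\Lambda^\flat$ commutes with $\GL_n(K)$. The split lattices of a given type form one orbit. The stabilizer of such a lattice is the stabilizer of its chain, so it has index $\Phi_n(q)/\prod_a\Phi_{m_a}(q)$ in $\GL(M_0)$.

It remains to identify the fibre over a split lattice $\Lambda_0$. Let $(u_i)$ be an $\cO_K$-basis of $\cO_L$, and let $(u_i^*)$ be the dual basis of $\fm^{-c}$ for the trace form. For $y\in\Lambda$ we have $y=\sum_iu_i^*\Tr(u_iy)$, and $\Tr(u_iy)\in M_0$ because $\Lambda$ is $G$-stable. Hence $\Lambda\subset\varpi^{-c}\Lambda^\flat$.

A stable lattice $\Lambda\supset\Lambda_0$ has a chain different from that of $\Lambda_0$ exactly when $\Lambda\setminus\Lambda_0$ contains a vector $\varpi^ib$ with $b\in K^n$. After multiplying by a power of $\varpi$, we may take this vector in $\varpi^{-1}\Lambda_0\setminus\Lambda_0$. In the basis $(\varpi^{-a_j}b_j)$, the $j$-th coordinate of $b$ is zero or has valuation congruent to $a_j$ modulo $e$. Since $K$ and $L$ have the same residue field, the classes of these vectors are exactly the nonzero elements of $\bigcup_aV_a$.

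Thus $\Lambda\mapsto Q=\Lambda/\Lambda_0$ identifies the fibre with $T(m_0,\dots,m_{e-1})$. We have $v(\Lambda)\equiv-\sum_aam_a-\mathrm{length}(Q)$ modulo $e$. The formula follows by counting the orbits of $\Stab(\Lambda_0)$ on the fibre.
\end{proof}

\begin{coro}\label{char0}
It suffices to prove Theorem \ref{local} when $K$ has characteristic zero.
\end{coro}
\begin{proof}
The ring $\cO_L/\fm^{c+1}$ with its $G$-action determines $\tau(\varpi)/\varpi$ modulo $\fm^c$ for all $\tau\in G$. It therefore determines the modules $\fm^i/\fm^{i+c}$ with their $G$-action, and hence $\mu(n,\zeta)$ by Proposition \ref{finite}. Since $c=\sum_{\tau\neq1}v_L(\tau\varpi-\varpi)$, it also determines the ramification filtration of $G$, and hence $c$ and all the Swan conductors. Now apply Theorem \ref{close} with $M=c+1$.
\end{proof}

\subsection{The mass as a Plancherel volume}

For the rest of this section $K$ is $p$-adic, $G=\langle\sigma\rangle$ is cyclic, and $\zeta$ has order $r\mid e$.

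The character $y\mapsto\zeta^{v_L(y)}$ of $L^\times$ is trivial on $K^\times$. The map $y\mapsto\sigma(y)/y$ identifies $L^\times/K^\times$ with a compact subgroup of $L^\times$. So there is a unitary character $\eta$ of $L^\times$ such that
\begin{equation}\label{eq:eta}
\eta(\sigma(y)/y)=\zeta^{v_L(y)}\qquad(y\in L^\times).
\end{equation}
Let $\Omega$ be the set of tempered irreducible representations of $\GL_n(K)$ whose base change $\Pi$ is such that $\Pi\otimes(\eta\circ\det)$ is unramified.

\begin{prop}\label{volume}
We have $\mu(n,\zeta)=\zeta^{-cn(n-1)/2}\,\nu(\Omega)$.
\end{prop}
\begin{proof}
Let $\phi$ be equal to $\eta\circ\det$ on $U=\GL_n(\cO_L)$ and to zero elsewhere. The lattice $y\cO_L^n$ is $G$-stable exactly when $y^{-1}\sigma(y)\in U$, and then $\phi(y^{-1}\sigma(y))=\zeta^{v_L(\det y)}$. The image of $yU$ in $\GL_n(K)\backslash\GL_n(L)$ has volume $1/\vol\Stab_{\GL_n(K)}(y\cO_L^n)$. So the integral in Theorem \ref{bc}(2) is $\mu(n,\zeta)$, and
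$$ \mu(n,\zeta)=f(1)=\int\tr(\Pi(\phi)I_\sigma)\,d\nu(\pi). $$

The operator $\Pi(\phi)$ is the projection onto the vectors on which $U$ acts by $\eta^{-1}\circ\det$. This space is zero if $\pi\notin\Omega$, and it is a line if $\pi\in\Omega$. The operator $I_\sigma$ preserves the line, because $\eta\circ\sigma=\eta$ on $\cO_L^\times$ by \eqref{eq:eta}.

To find the eigenvalue, write a generator of the line as $W=(\eta^{-1}\circ\det)W_0$, where $W_0$ is a spherical Whittaker function. Put
$$ t=\mathrm{diag}(\varpi^{-c(n-1)},\dots,\varpi^{-c},1). $$
The character $\psi\circ\Tr$ has conductor $\fm^{-c}$, so $y\mapsto W_0(ty)$ is a spherical Whittaker function for a character of conductor $\cO_L$. Hence $W_0(t)\neq0$ by \cite{Shintani}. Since $t^{-1}\sigma^{-1}(t)\in U$, we get
$$ (I_\sigma W)(t)=\eta^{-1}\Big(\frac{\sigma^{-1}(\det t)}{\det t}\Big)W(t)=\zeta^{v_L(\det t)}W(t). $$
The eigenvalue is therefore $\zeta^{-cn(n-1)/2}$ for every $\pi\in\Omega$.
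\end{proof}

\subsection{Computation of the volume}

We write $I_L\subset I_K$ for the inertia groups, so that $I_K/I_L=G$. View $\theta=\eta^{-1}$ as a character of $W_L$. By \eqref{eq:eta}, conjugation by a lift of $\sigma$ multiplies $\theta$ by an unramified character of order $r$. In particular $\theta|_{I_L}$ is invariant under $W_K$. As $G$ is cyclic, $\theta|_{I_L}$ extends to $I_K$, and its extensions form a torsor $\cT$ under $\widehat G$.

\begin{prop}\label{parameters}
(1) The orbits of $W_K$ on $\cT$ are the orbits of $\widehat G[r]$. \\
(2) For each orbit $O$ there is an irreducible unitary representation $\rho_O$ of $W_K$ whose restriction to $I_K$ is the sum of the $r$ characters in $O$. We have $\rho_O\otimes z^{v_K}\cong\rho_O$ if and only if $z^r=1$. \\
(3) The parameters of the members of $\Omega$ are the $n$-dimensional direct sums of unitary unramified twists of the $\rho_O$.
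\end{prop}
\begin{proof}
(1) Let $\mathrm{Fr}\in W_L$ be a Frobenius element. It is also a Frobenius element of $W_K$. It acts trivially on $\widehat G$, so it acts on $\cT$ as translation by some $\kappa\in\widehat G$. Let $\tilde\sigma\in I_K$ lift $\sigma$. The commutator of $\mathrm{Fr}$ and $\tilde\sigma$ lies in $I_L$, and hence
$$ \kappa(\sigma)=\theta(\mathrm{Fr}\,\tilde\sigma\,\mathrm{Fr}^{-1}\tilde\sigma^{-1})=\theta(\mathrm{Fr})/\theta(\tilde\sigma\,\mathrm{Fr}\,\tilde\sigma^{-1}). $$
This root of unity has order $r$, so $\kappa$ generates $\widehat G[r]$.

(2) The stabilizer of a member of $O$ is the Weil group of the unramified extension of degree $r$. Extend the character unitarily to this group and induce. The assertions follow from Mackey's criterion.

(3) The representation $\Pi\otimes(\eta\circ\det)$ is unramified exactly when the parameter of $\pi$ has zero monodromy operator and $I_L$ acts on it through $\theta$. The second condition says that $I_K$ acts through characters in $\cT$. By Clifford theory, the irreducible representations of $W_K$ with this property are the unramified twists of the $\rho_O$. Temperedness means that the twists are unitary.
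\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Corollary \ref{char0} we may take $K$ to be $p$-adic. If $r\nmid n$, then $\Omega$ is empty and both sides vanish. Suppose that $n=rs$.

The set $\Omega$ is a disjoint union of families $\{\pi_z\}$, one for each choice of multiplicities $(n_O)$ with sum $s$. Choose a base point of $\cT$ to identify it with $\widehat G$, and put $n_\chi=n_O$ for $\chi\in O$. These are exactly the families $(n_\chi)$ in \eqref{eq:P}.

Fix one of them, and let $\rho_1,\dots,\rho_s$ be the list in which $\rho_O$ occurs $n_O$ times. The restriction of $\varphi_z\otimes\varphi_z^\vee$ to $I_K$ is the sum of the characters $\chi/\chi'$ with multiplicities $n_\chi n_{\chi'}$. Its Artin conductor is therefore
$$ a=2w+n^2-\sum_\chi n_\chi^2,\qquad\text{where}\quad w=\frac12\sum_{\chi,\chi'}n_\chi n_{\chi'}\sw(\chi/\chi'), $$
and its $\varepsilon$-factor at $u=0$ has absolute value $q^{a/2}$. The $L$-factor of the $(i,j)$ summand is $(1-(z_i/z_j)^rq^{-ru})^{-1}$ if $\rho_i=\rho_j$, and it is $1$ otherwise. So the integrand in Theorem \ref{plancherel} is
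$$ q^{a/2}\Big(\frac r{1-q^{-r}}\Big)^s\prod_{i\neq j,\ \rho_i=\rho_j}\frac{1-(z_i/z_j)^r}{1-q^{-r}(z_i/z_j)^r}. $$
By Proposition \ref{parameters}(2) we have $D=r^s\prod_On_O!$. Applying \eqref{eq:macdonald} with $w_i=z_i^r$ and $t=q^{-r}$, we obtain
$$ \nu(\{\pi_z\})=q^{a/2}\,\frac{\prod_{i=1}^n(1-q^{-i})}{\prod_O\prod_{i=1}^{n_O}(1-q^{-ri})}=q^w\,\frac{\Phi_n(q)}{\prod_O\Phi_{n_O}(q^r)}. $$
The second equality holds because
$$ \frac a2-\frac{n(n+1)}2+\sum_\chi\frac{n_\chi(n_\chi+1)}2=w. $$

Finally, $\zeta^{n(n-1)/2}$ equals $1$ for odd $r$ and $(-1)^s$ for even $r$. In both cases it equals $(-1)^{n-s}$. We sum over $(n_\chi)$ and apply Proposition \ref{volume}.
\end{proof}

\section{Bundles of arbitrary rank}

We return to the stacky curve $\cC$, with arbitrary groups $G_x$.

\subsection{Flagged bundles}

Let $P\subset\GL_n$ be the block upper triangular subgroup of type $\bn=(n_1,\dots,n_s)$. A lattice $\Lambda\subset L_x^n$ induces lattices in the graded pieces $L_x^{n_i}$ of the standard flag. Let $\bv(\Lambda)\in\ZZ^s$ be the list of their invariants $v$. For $\bv\in(\ZZ/e_x)^s$ put
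\begin{equation}\label{eq:lambda}
\lambda_x(\bn,\bv)=\sum_{\Lambda}\frac{q^{-\langle\bv(\Lambda)\rangle/e_x}}{\vol\Stab_{P(F_x)}(\Lambda)},
\end{equation}
where $\Lambda$ runs over the $P(F_x)$-orbits of $G_x$-stable lattices with $\bv(\Lambda)\equiv\bv$.

Each term depends only on the orbit. Indeed, let $y\in P(F_x)$, and let $\ba$ list the valuations of the determinants of its diagonal blocks. Replacing $\Lambda$ by $y\Lambda$ multiplies both the numerator and the denominator by $q^{-\langle\ba\rangle}$. The sum is finite by Proposition \ref{finite}, since stabilizers in $\GL_n(F_x)$ are open and $P(F_x)\backslash\GL_n(F_x)$ is compact.

For $\bd\in(\frac1N\ZZ)^s$ put
$$ \lambda(\bn,\bd)=\sum_{(\bv_x)}\ \prod_{x\in S}\lambda_x(\bn,\bv_x), $$
the sum being over the families $\bv_x\in(\ZZ/e_x)^s$ with $\bd+\sum_x\bv_x/e_x\in\ZZ^s$. It depends only on $\bd$ modulo $\ZZ^s$.

\begin{prop}\label{flags}
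The flagged bundles of type $(\bn,\bd)$ on $\cC$ have mass
$$ B(\bn)\,q^{-\langle\bd\rangle}\lambda(\bn,\bd). $$
\end{prop}
\begin{proof}
Choose a representative $\Lambda_x$ of a $P(F_x)$-orbit for each $x\in S$, and let $\Lambda_x$ be the standard lattice at the other points. Let $\A$ be the adele ring of $F$, and let $U=\prod_x\Stab_{P(F_x)}(\Lambda_x)$. The map $y\mapsto(y_x\Lambda_x)_x$ identifies the groupoid $P(F)\backslash P(\A)/U$ with the groupoid of flagged bundles lying in the chosen local orbits.

Let $P(\A)^{\ba}$ be the set of $y$ which define a flagged bundle of degrees $\ba\in\ZZ^s$ on $C$. The corresponding flagged bundle on $\cC$ has degrees
$$ \bd=\ba-\sum_{x\in S}\bv(\Lambda_x)/e_x. $$
By left invariance of the measure, the groupoid $P(F)\backslash P(\A)^{\ba}/U$ has mass $\vol(P(F)\backslash P(\A)^{\ba})/\vol U$. The same statement for the standard compact subgroup, together with Theorem \ref{siegel}, shows that the numerator is
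$$ B(\bn)q^{-\langle\ba\rangle}=B(\bn)q^{-\langle\bd\rangle}\prod_{x\in S}q^{-\langle\bv(\Lambda_x)\rangle/e_x}. $$
Now sum over the local orbits for which $\ba$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\bn=(n)$ in Proposition \ref{flags}. The characteristic function of the condition $d+\sum_xv_x/e_x\in\ZZ$ is
$$ \frac1N\sum_{j=0}^{N-1}\exp(2\pi ijd)\prod_{x\in S}\exp(2\pi ij/e_x)^{v_x}. $$
Summing over the local orbits gives the factor $\mu(n,\exp(2\pi ij/e_x))$ at $x$. This root of unity has order $e_x/\gcd(j,e_x)$, so Theorem \ref{local} gives the formula.
\end{proof}

\subsection{Semistable bundles}

The next formula extends those of \cite{LR, Zagier}. We apply the inversion directly to flagged bundles, so additivity of the Euler form is not needed.

\begin{theo}\label{semistable}
For all $n\geq1$ and $d\in\frac1N\ZZ$,
$$ \beta^{ss}(n,d)=\sum_{s\geq1}\ \sum_{\substack{n_1+\cdots+n_s=n\\ n_i>0}}\frac{(-1)^{s-1}B(\bn)}{\prod_{i=1}^{s-1}(1-q^{-n_i-n_{i+1}})}\sum_{\bd}q^{-\langle\bd\rangle}\lambda(\bn,\bd). $$
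Here $\bd$ runs over the finitely many elements of $(\frac1N\ZZ)^s$ which have sum $d$ and for which
$$ \delta_i:=\sum_{j\leq i}\Big(d_j-\frac{n_jd}n\Big) $$
satisfies $0<\delta_i\leq1$ for $1\leq i<s$.
\end{theo}
\begin{proof}
We have $\langle\bd\rangle=\sum_{i=1}^{s-1}(n_i+n_{i+1})\delta_i$, and $\lambda(\bn,\bd)$ is unchanged when some $\delta_i$ increases by $1$. By Proposition \ref{flags}, the right hand side is therefore the mass of all flagged bundles of total rank $n$ and degree $d$ with $\delta_1,\dots,\delta_{s-1}>0$, counted with the sign $(-1)^{s-1}$. The geometric series involved converge absolutely.

Fix a bundle $E$ of rank $n$ and degree $d$. For a subbundle $A$ put $\delta(A)=\deg A-(d/n)\rk A$. Let $X$ be the partially ordered set of subbundles with $\delta(A)>0$. It is finite, by the convergence just noted. The contribution of $E$ to the right hand side is $1/|\Aut E|$ times the sum of $(-1)^l$ over the chains of $l\geq0$ elements of $X$. If $E$ is semistable, then $X$ is empty and this sum is $1$.

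If $E$ is unstable, choose a subbundle $A_0$ on which $\delta$ is maximal. For $A\in X$, let $A+A_0$ denote the subbundle generated by $A$ and $A_0$. Then
$$ \delta(A\cap A_0)\geq\delta(A)+\delta(A_0)-\delta(A+A_0)\geq\delta(A)>0. $$
Thus $A\mapsto A\cap A_0$ is an order preserving map from $X$ to itself which lies below both the identity and a constant map. So the order complex of $X$ is contractible, and the sum is $0$.
\end{proof}

\section{Rank 2 cases}

In rank two the only local factor not given by Theorem \ref{local} is that of the Borel subgroup.

\begin{prop}\label{borel}
Let $L/K=L_x/F_x$ be cyclic of degree $e$, with different $\fm^c$. Put $a=v_1-v_2$. Then
$$ \lambda_x((1,1),(v_1,v_2))=q^{\lfloor(a+c)/e\rfloor-a/e}. $$
\end{prop}
\begin{proof}
Fix integer representatives $v_1,v_2$. The lattices with these invariants are the
$$ \begin{pmatrix}1&y\\0&1\end{pmatrix}(\fm^{v_1}\oplus\fm^{v_2}),\qquad y\in L/\fm^a, $$
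and the stable ones are those with $y\in(L/\fm^a)^G$. The subgroup of $P(K)$ preserving the invariants is $K\rtimes(\cO_K^\times)^2$. Since $H^1(G,L)=0$, the orbits of $K$ correspond to the elements of $H^1(G,\fm^a)$, and each stabilizer in $K$ is $K\cap\fm^a$. As $(\cO_K^\times)^2$ has volume $1$, the sum \eqref{eq:lambda} equals
$$ q^{-a/e}\,|H^1(G,\fm^a)|/\vol(K\cap\fm^a). $$
By the normal basis theorem the Herbrand quotient of $\fm^a$ is $1$, so $|H^1(G,\fm^a)|$ is the index of $\Tr\fm^a$ in $K\cap\fm^a$. Finally, $\Tr\fm^a=\pi_K^{\lfloor(a+c)/e\rfloor}\cO_K$.
\end{proof}

Theorems \ref{main} and \ref{semistable} now give $\beta^{ss}(2,d)$ explicitly for any number of cyclic stabilizers. We write out the case of one.

\begin{theo}\label{rank2}
Let $\cC$ have one stacky point, with cyclic group $G$ of order $e$, and let $ed$ be an odd integer. Put
$$ b=1+\frac{q+1}2\sum_{\chi\neq1}q^{\sw(\chi)}-(-1)^c\,\frac{q-1}2\sum_{\chi\text{ of order }2}q^{\sw(\chi)}. $$
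The number of stable bundles on $\cC$ of rank $2$ and degree $d$ is
$$ h\,b\,Z(C,q)-\frac{h^2q^{g-1}}{q-1}\sum_{j>0\text{ odd}}q^{\lfloor(c-j)/e\rfloor}. $$
\end{theo}
\begin{proof}
No line bundle has degree $d/2$, so semistable bundles are stable. The endomorphism ring of a stable bundle of rank two is $\FF_q$ or $\FF_{q^2}$. In the second case its lattices are fractional ideals of $\cO_{L_x}\otimes\FF_{q^2}$, so its degree lies in $\frac2e\ZZ$, which is excluded. Hence the required number is $(q-1)\beta^{ss}(2,d)$.

From \eqref{eq:P} we have
$$ P_{2,1}=e+\frac e2(q+1)\sum_{\chi\neq1}q^{\sw(\chi)}. $$
If $e$ is even and $\chi_2$ is the character of order two, then $P_{2,2}=(-1)^c\frac e2(q-1)q^{\sw(\chi_2)}$. Theorem \ref{main} gives $\beta(2,d)=b\,\beta_C(2)$. The functional equation of the rational function $Z(C,t)$ gives $(q-1)\beta_C(2)=hZ(C,q)$.

An unstable bundle has a unique flag with $d_1>d_2$, and $d_1-d_2=j/e$ with $j$ odd and positive. The local invariants satisfy $v_1-v_2\equiv-j$ modulo $e$. By Propositions \ref{flags} and \ref{borel}, the bundles with a given $j$ have mass
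$$ \Big(\frac h{q-1}\Big)^2q^{g-1}q^{\lfloor(c-j)/e\rfloor}. $$
Subtracting these masses proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order2}]
Here $e=2$ and $c=2\gamma+2$, so $b=q^{2\gamma+1}+1$. The sum over $j$ in Theorem \ref{rank2} is $q^{\gamma+1}/(q-1)$. Riemann--Roch and Serre duality give
$$ Z(C,q)=\sum_{j=0}^{g-1}|C_j(k)|\,q^j+\sum_{j=0}^{g-2}|C_j(k)|\,q^{3g-3-2j}+\frac{hq^g}{(q-1)(q^2-1)}. $$
This is the counting form of the decomposition which G\'omez and Lee \cite{GL} use to cancel the unstable bundles on an ordinary curve. In our case the cancellation leaves
$$ h^2q^g\,\frac{q^{2\gamma+1}+1-q^\gamma(q+1)}{(q-1)(q^2-1)}=h^2q^g\,\frac{(q^\gamma-1)(q^{\gamma+1}-1)}{(q-1)(q^2-1)}, $$
and the last fraction is $|\Gr(2,\gamma+1)(k)|$.
\end{proof}

\begin{coro}
Let $p=2$, and let $Y$ be the curve $y^2+y=f(x)$, where $f$ is a polynomial of degree $2\gamma+1$. In each odd degree there are exactly $|\Gr(2,\gamma+1)(k)|$ stable bundles of rank two on $Y$ equipped with a linearization of the involution $y\mapsto y+1$.
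\end{coro}
\begin{proof}
Apply Theorem \ref{order2} with $C=\PP^1$. Twisting by an equivariant line bundle reduces any odd degree to degree one. The Harder--Narasimhan filtration of an equivariant bundle on $Y$ is equivariant, so the two notions of semistability agree, and in odd degree both are equivalent to stability.
\end{proof}

\section{Final remarks and discussions}

\subsection{The finite sets in rank two}

Let $\Lambda_0$ be a split lattice of rank two with $a_1-a_2=a\neq0$. A submodule in the corresponding set $T$ has a socle of dimension at most one, so it is cyclic. Those of length $j\geq1$ are generated by the vectors $\varpi^{-a_1-j}(b_1+yb_2)$, where $y$ is a $G$-fixed element of $\varpi^a\cO_L^\times/(1+\fm^j)$.

If $G$ has order $p$ and break $m$, every such $y$ is fixed for $j\leq m$ and none is fixed for $j>m$. Hence
$$ |T|=1+\sum_{j=1}^m(q-1)q^{j-1}=q^m, $$
which confirms Theorem \ref{local} directly for $n=2$ and $\zeta=1$.

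In general $|T|$ is not a power of $q$. Let $p=2$, and let $G=\ZZ/4$ have lower breaks $1$ and $3$. The nontrivial characters have Swan conductors $1,2,2$. The same computation gives $|T|=q$ for odd $a$, and Theorem \ref{local} then gives $|T|=2q^2-q$ for $a=2$.

\subsection{Noncyclic stabilizers}

The formula for $P_{n,1}$ makes sense for any abelian group, but Theorem \ref{local} does not extend to that case. Suppose that $\FF_4\subset k$, and let $G=\FF_4$ act on $L=k((t))$ by $t\mapsto t/(1+\alpha t)$. All nontrivial characters have Swan conductor $1$, so the form
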